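\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Crooked binomials]{Classification of crooked binomials over large finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for all sufficiently large $n$, every quadratic almost perfect nonlinear binomial over $\F_{2^n}$ is equivalent to a Gold monomial or to a binomial of Budaghyan, Carlet and Leander. This proves Bierbrauer's conjecture on crooked binomials over all but finitely many fields. The degree of the binomial is unrestricted. To get past the range of the Weil bound, we realize $\F_{2^n}$ as the fixed set of a root of Frobenius on an affine space on which the relevant field automorphisms have small degree.
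\end{abstract}

\maketitle

\section{Introduction}

A function $f\colon\F_{2^n}\to\F_{2^n}$ is \emph{almost perfect nonlinear} (APN) if $y\mapsto f(x+y)+f(y)$ is two-to-one for every $x\ne0$. It is \emph{crooked} if the image of each of these maps is an affine hyperplane. Crooked functions are APN, and quadratic APN functions are crooked. Such functions give optimal resistance to differential cryptanalysis, and they yield double-error-correcting codes.

Kyureghyan \cite{Ky} showed that the only crooked monomials are, up to equivalence, the Gold monomials $X^{2^s+1}$ with $\gcd(s,n)=1$. One of the first APN functions shown to be inequivalent to monomials was a binomial $X^3+uX^{36}$ over $\F_{2^{10}}$ \cite{EKP}. Budaghyan, Carlet and Leander \cite{BCL} then found the APN binomials
\begin{equation}\label{bcl}
X^{2^s+1}+\gamma^{2^k-1}X^{2^{ik}+2^{(m-i)k+s}},
\end{equation}
where $n=mk$, $m\in\{3,4\}$, $\gcd(k,m)=\gcd(s,n)=1$, $i$ is the residue of $sk$ mod $m$, and $\gamma$ generates $\F_{2^n}^*$. Bierbrauer and Kyureghyan \cite{BK} proved that both exponents of a crooked binomial have binary weight at most $2$. On the basis of computer experiments, Bierbrauer \cite{B} conjectured that there are no crooked binomials beyond the known ones. We prove this for large $n$.

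Call $f$ and $g$ \emph{linearly equivalent} if $f=L_1\circ g\circ L_2$ for additive bijections $L_1,L_2$.

\begin{thm}\label{main}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$ and $u\in\F_{2^n}^*$, and let $a,b,c,d\in\{1,2,4,\dots,2^{n-1}\}$ satisfy $a\ne b$ and $c\ne d$. Then $X^{a+b}+uX^{c+d}$ is APN on\/ $\F_{2^n}$ if and only if it is linearly equivalent to a Gold monomial or to a binomial \eqref{bcl}.
\end{thm}

\begin{cor}\label{crooked}
For $n\ge n_0$, every crooked binomial over\/ $\F_{2^n}$ is, after removing any affine term, linearly equivalent to a Gold monomial or to a binomial \eqref{bcl}.
\end{cor}

The example over $\F_{2^{10}}$ shows that some lower bound on $n$ is needed. We do not compute $n_0$, and the conjecture remains open for $n<n_0$.

Earlier nonexistence results restrict either the degree or the shape of the function. Byrne and McGuire \cite{BM} showed that many fixed binomials are APN over only finitely many fields. Fan \cite{Fan} recently proved that a quadratic APN polynomial whose degree $\delta$ satisfies $(\delta-2)^4<2^n$ is equivalent to a Gold monomial. These results rest on the Weil bound, whereas the degree in Theorem~\ref{main} can be about $2^{3n/4}$ even after the best choice of Frobenius twist. G\"olo\u{g}lu \cite{G} classified the APN functions in a biprojective family with no condition on the degree, and we use his theorem for the binomials in that family.

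Our starting point is the following estimate, which is uniform in the exponents.

\begin{thm}\label{sum}
Let $a,b,c,d$ be automorphisms of\/ $\F_q$, where $q=2^n$, such that $a\ne b$, $c\ne d$ and $b/a\ne(d/c)^{\pm1}$. For every nontrivial multiplicative character $\chi$,
\[
\sum_{z\in\F_q}\chi(z^a+z^b)\,\overline\chi(z^c+z^d)=O\bigl(q^{1-2^{-14}}\bigr),
\]
with an absolute implied constant.
\end{thm}

To prove it we replace Frobenius by an $M$-th root of Frobenius acting on affine $M$-space, where $M$ is chosen by Diophantine approximation and need not divide $n$. Roots of Frobenius are familiar from the Suzuki and Ree groups \cite[\S11]{DL}, and a related device appears in work of Cheng and Hu \cite{CH} on the monomials $X^{2^t-1}$.

The proof of Theorem~\ref{main} has three steps.
\begin{enumerate}
\item Theorem~\ref{sum} forces $\gcd(c+d-a-b,\,2^n-1)$ to be large for an APN binomial. We deduce that either the binomial is homogeneous over a large subfield, or its exponents satisfy one of nine relations.
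\item The homogeneous case reduces to a pencil of plane curves. The binomials \eqref{bcl} arise from a reducible member of this pencil.
\item For each of the nine relations we degenerate the equations, and so construct a Frobenius-stable component whose points violate the APN condition.
\end{enumerate}
The third step is needed only for even $n$.

Section~\ref{sec:pre} sets up the roots of Frobenius and recalls the results we quote. Sections~\ref{sec:sum} and \ref{sec:rel} contain step 1, Section~\ref{sec:sub} contains step 2, and Sections~\ref{sec:same} and \ref{sec:diff} contain step 3. We assemble the proof in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

The following notation is fixed throughout:
\begin{itemize}
\item $q=2^n$, $K=\F_q$, and $\Omega$ is an algebraic closure of $K$;
\item powers of $2$ are identified with automorphisms of $K$, written as exponents;
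\item $f=X^{a+b}+uX^{c+d}$, $A(z)=z^a+z^b$ and $B(z)=z^c+z^d$;
\item $e=c+d-a-b$, $H=(K^*)^e$ and $D=[K^*:H]$;
\item a \emph{solution} is a pair $(z,\lambda)\in K\times uH$ with $A(z)=\lambda B(z)\ne0$.
\end{itemize}
We always take $n$ large. The integers $M$ and $m$ below are bounded independently of $n$, and implied constants may depend on their bounds.

\subsection{The APN condition}

Up to linear equivalence, $f$ depends only on the coset $uH$. The next lemma is standard.

\begin{lemma}\label{apn}
Suppose that $f$ is APN. Then:
\begin{enumerate}
\item there is no solution;
\item the only subfield fixed by both $b/a$ and $d/c$ is\/ $\F_2$;
\item if $b/a=(d/c)^{\pm1}$ then $f$ is linearly equivalent to a Gold monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from
\[
f(x+xz)+f(x)+f(xz)=x^{a+b}\bigl(A(z)+ux^eB(z)\bigr).
\]
In (3) we have $f=L(X^{a+b})$ with $L$ additive. If $L$ were not bijective then $f$ would be a bent function with $n-1>n/2$ output bits, which is impossible \cite{N}.
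\end{proof}

\subsection{Roots of Frobenius}

Fix a positive integer $M\le n$. Let $\bA$ be the ring of sequences $(x_l)_{l\in\Z}$ in $\Omega$ with $x_{l+M}^q=x_l$, and let $T$ be its unit group. The \emph{coordinates} $X_l:=x_l^{2^{\lfloor ln/M\rfloor}}$ depend only on $l$ mod $M$, and they identify $\bA$ with affine $M$-space.

For integers $s,s'$, define an automorphism $g=[s,s']$ of $\bA$ by $(x^g)_l=x_{l+s'}^{2^s}$. Its \emph{shift} is $g':=s'$ mod $M$, and its \emph{size} is $|g|:=2^{s-s'n/M}$. These automorphisms form an abelian group $\cG$. The $l$-th coordinate of $x^g$ is $X_{l+s'}$ raised to the power
\begin{equation}\label{expo}
|g|\cdot2^{\{(l+s')n/M\}-\{ln/M\}},
\end{equation}
where braces denote fractional parts. We clear fractional exponents by applying Frobenius to equations or variables. This changes neither irreducible components nor \'etale cohomology.

Put $\varphi=[0,-1]$. Then $\varphi^M$ is the $q$-th power map, and the fixed ring of $\varphi$ is $K$, embedded as the constant sequences. We call fixed points of $\varphi$ \emph{rational}. Each $[s,s']$ lifts the automorphism $2^s$ of $K$. By Dirichlet's theorem, given $N$ and three automorphisms of $K$, we can choose $M\le N^3$ and lifts with sizes between $q^{-1/(MN)}$ and $q^{1/(MN)}$.

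An element of size one permutes the coordinates cyclically, and has the same order on $K$ as on $\bA$. If $F\subseteq K$ is the fixed field of a group of such elements, we write $\bA_F$ and $T_F$ for the fixed ring and its unit group. Norms and traces extend to these rings.

For each complex $M$-th root of unity $\zeta$, put $\xi_\zeta(g):=\zeta^{g'}|g|$ and extend $\xi_\zeta$ to $\Z[\cG]$. The action of $\cG$ on the cocharacters of $T$ is diagonalizable over $\mathbb C$, with these $M$ eigencharacters.

\begin{lemma}\label{gcd}
Consider a bounded number of elements of\/ $\Z[\cG]$, each a signed sum of boundedly many terms with sizes in $[1/\Lambda,\Lambda]$. Suppose that exactly $r$ of the $\xi_\zeta$ vanish on all of them. Then their common kernel on $K^*$, or on its character group, has order $O(\Lambda^{2M}q^{r/M})$.
\end{lemma}

\begin{proof}
After multiplication by a power of $2$, the elements act on $T$ by integer matrices with entries $O(\Lambda^2)$. Their common kernel has dimension $r$. Its number of components is at most the absolute value of a minor, hence $O(\Lambda^{2M})$. The eigenvalues of $\varphi$ have absolute value $q^{1/M}$, so each component has at most $(q^{1/M}+1)^r$ rational points.
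\end{proof}

\subsection{Rational points}

Suppose that in a system of equations some variables $z$ occur only through expressions $z^g$ with $|g|\ge1$. The \emph{linearization} in these variables is the derivative computed by treating $z^g$ as a constant whenever $|g|>1$.

\begin{lemma}\label{jac}
Where the linearization is surjective (resp.\ bijective), the system is smooth (resp.\ \'etale) over the space of the remaining variables.
\end{lemma}

\begin{proof}
Order the coordinates by $\{ln/M\}$. By \eqref{expo} the Jacobian is block triangular, and its diagonal blocks form the linearization.
\end{proof}

\begin{lemma}\label{points}
\leavevmode
\begin{enumerate}
\item A nonzero polynomial of bounded degree on $\bA$ has $o(q)$ rational zeros.
\item A nonempty irreducible $\varphi$-stable locally closed subset of $\bA^r$ has a rational point, provided that $r$ and the degrees of the subset and its boundary are bounded.
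\end{enumerate}
\end{lemma}

\begin{proof}
For (1), substituting $X_l=x^{2^{\lfloor ln/M\rfloor}}$ for $0\le l<M$ gives a nonzero polynomial in $x$ of degree $o(q)$. For (2), note that $\varphi$ is the $2^{\lfloor n/M\rfloor}$-th power map followed by a bijective morphism with coordinates of degree at most $2$. Hrushovski's estimate \cite[Thm.~1.1]{H}, \cite{SV} says that an irreducible correspondence of bounded degree with dominant quasi-finite projections meets the graph of every sufficiently large Frobenius power.
\end{proof}

We often use (2) together with the following observation: if a rational point of a $\varphi$-stable variety lies on only one component, then that component is $\varphi$-stable.

\subsection{Character sums}

The Lang torsors $x\mapsto\varphi(x)/x$ and $x\mapsto\varphi(x)+x$ attach $\varphi$-equivariant rank one sheaves $\cL_\chi$ and $\cL_\psi$ to multiplicative and additive characters. Their traces at rational points are $\chi$ and $\psi$. Geometrically, $\cL_\chi$ is the Kummer sheaf of $\chi$ on $x_0x_1\cdots x_{M-1}$.

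\begin{lemma}\label{trace}
Let $Y\subseteq\bA^r$ be locally closed with $\varphi(Y)=Y$. Let $\cL$ be a tensor product of pullbacks of such sheaves under $\varphi$-equivariant maps. Then the sum of the traces of $\cL$ over the rational points of $Y$ has absolute value at most
\[
\sum_i q^{i/(2M)}\dim H^i_c(Y,\cL).
\]
\end{lemma}

\begin{proof}
Extend $\cL$ by zero to $(\mathbb P^1)^{Mr}$. There $\varphi^*\mathfrak m_x\subseteq\mathfrak m_x^2$ at each fixed point $x$, so the local terms of the Lefschetz--Verdier formula are the traces on stalks \cite[\S\S1.2, 2.1]{V}. Since $\varphi^M$ is the $q$-Frobenius and $\cL$ has weight $0$, the eigenvalues of $\varphi$ on $H^i_c$ have absolute value at most $q^{i/(2M)}$ by \cite[Thm.~3.3.1]{De}.
\end{proof}

We need two facts about Betti numbers. First, suppose that a closed subvariety of affine $N$-space is defined by $r$ equations, and that $\cL$ is a product of boundedly many Kummer and Artin--Schreier sheaves of polynomials, extended by zero. If all degrees are at most $\delta$, then the sum of the compactly supported Betti numbers is $O(\delta^{N+r+1})$ \cite[Thm.~12]{K3}. Second, if $\cL$ is lisse on an open subset $U$ of affine space, then $H^i(U,\cL)$ injects into the cohomology of a generic $i$-dimensional linear section \cite[Cor.~3.4.1]{K2}.

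\section{Proof of Theorem~\ref{sum}}\label{sec:sum}

We may assume $a=1$. Choose $M\le16^3$ and lifts of $b,c,d$ with sizes between $q^{-1/(16M)}$ and $q^{1/(16M)}$. Let $U\subseteq\bA$ be the set where $A$ and $B$ are invertible, and put $\cL=\cL_\chi(A/B)$. The complement of $U$ is the union of the hypersurfaces
\[
x_l=(x^\sigma)_l\quad\text{and}\quad x_l=(x^\rho)_l,\qquad\text{where }\sigma=b/a,\ \rho=d/c.
\]
These have degree $O(q^{1/(8M)})$.

We claim that some prime divisor lies in exactly one of these $2M$ hypersurfaces. By symmetry we may assume $\sigma^2\ne1$. If $\sigma$ has nonzero shift, then $x_0=(x^\sigma)_0$ is irreducible, and it differs from the others because $\sigma^2\ne1$ and $\rho\ne\sigma^{\pm1}$. If $\sigma$ has shift zero and $\rho$ does not, take $X_0=1$. Otherwise $\sigma=[s,0]$ and $\rho=[r,0]$ with $|s|\ne|r|$. Then take $X_0=\gamma$, where $\gamma$ has degree $\max(|s|,|r|)$ over $\F_2$.

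The multiplicity of this divisor is a power of $2$, and $\chi$ has odd order. Hence $\cL$ is ramified there, and $H_c^{2M}(U,\cL)=0$. Poincar\'e duality and the two facts above give
\[
\dim H^{2M-i}_c(U,\cL)=O\bigl(q^{(i+1)/(8M)}\bigr)=O\bigl(q^{i/(4M)}\bigr)\qquad(1\le i\le M).
\]
The remaining groups vanish since $U$ is affine. By Lemma~\ref{trace} the sum is $O(q^{1-1/(4M)})$, and $4M\le2^{14}$. \qed

\section{Relations among the exponents}\label{sec:rel}

This section determines the possible exponents of an APN binomial. A \emph{minimal relation} is a list of four complex numbers, each a root of unity times a rational power of $2$, whose sum is zero but which has no vanishing proper subsum.

\begin{prop}\label{dich}
Fix $\epsilon>0$. Suppose that $f$ is APN and $b/a\ne(d/c)^{\pm1}$. After a linear equivalence and a relabelling of the exponents, one of the following holds, with $m$ and $M$ bounded in terms of $\epsilon$.
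\begin{enumerate}
\item[(S)] $K=\F_{Q^m}$ and $f=X^{1+\sigma}+uX^{\alpha+\beta\sigma}$, where $\alpha\ne\beta$ together generate $\operatorname{Gal}(K/\F_Q)$, and $D\le Q^{1+\epsilon}$.
\item[(R)] There are lifts of $a,b,c,d$ whose shifts generate $\Z/M$, with $a=1$ of least size, and there is $\xi=\xi_\zeta$ such that $\xi(a),\xi(b),-\xi(c),-\xi(d)$ is a minimal relation.
\end{enumerate}
\end{prop}

\begin{proof}
Take $a=1$. By Theorem~\ref{sum} and orthogonality, the number of solutions is $q/D+O(q^{1-2^{-14}})$. Hence $D\gg q^{2^{-14}}$. Choose lifts using $N=2^{16}$. By Lemma~\ref{gcd}, some $\xi$ vanishes on $e$.

If the resulting relation is minimal, we obtain (R) by relabelling, dividing by the lift of least size, and dividing $M$ and the shifts by their greatest common divisor. Otherwise the terms cancel in pairs. By Lemma~\ref{apn}(2), $b/a$ and $d/c$ cannot both have size one. So we may assume that $\alpha:=c/a$ and $\beta:=d/b$ have size one. Let $\F_Q$ be their common fixed field. Then $f$ has the form in (S), and $m$ divides $M$.

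Now fix $N>4m/\epsilon$. Dirichlet's theorem gives a new $M=mM_1$, with $M_1\le N$, for which $\alpha,\beta$ have lifts of size one and $\sigma$ has a lift of size between $q^{-1/(MN)}$ and $q^{1/(MN)}$. Exactly $M_1$ of the $\xi$ are trivial on both $\alpha$ and $\beta$. If no other $\xi$ vanishes on $e$, then $D=O(Qq^{2/N})$ and (S) holds. Any other $\xi$ vanishing on $e$ gives a minimal relation, since $|\sigma|\ne1$ by Lemma~\ref{apn}(2).
\end{proof}

\begin{lemma}\label{table}
Up to order, a common factor and Galois conjugation, the minimal relations are those in Table~\emph{\ref{tab}}, where $\omega$ is a primitive cube root of unity.
\end{lemma}

\begin{table}[ht]
\caption{Minimal relations, and the order of $\zeta$ in case (R)}\label{tab}
\begin{tabular}{|c|l|c|}
\hline
Row&Terms&Order\\ \hline\hline
1&$1,\ 1,\ 2,\ -4$&2\\
2&$1,\ 1,\ 2i,\ -2-2i$&8\\
3&$1,\ i,\ 1-i,\ -2$&8\\
4&$1,\ i,\ 1+i,\ -2-2i$&8\\ \hline
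5&$1,\ 1,\ 2\omega,\ 2\omega^2$&6\\
6&$1,\ 1,\ -1-i,\ -1+i$&8\\
7&$1,\ i,\ (1+i)\omega,\ (1+i)\omega^2$&24\\ \hline
8&$\omega,\ \omega^2,\ -1,\ 2$&6\\
9&$\omega,\ \omega^2,\ -i,\ 1+i$&24\\ \hline
\end{tabular}
\end{table}

\begin{proof}
Write the terms as $1,t_2,t_3,t_4$ with nondecreasing absolute values. The number $2^{1/(2N)}$ has degree $N$ over $\mathbb Q^{\rm ab}$, so by minimality every $|t_j|$ is a power of $\sqrt2$. The $2$-adic valuation shows that $|t_2|=1$. In the same way, the three-term relations are $(1,1,-2)$, $(1,i,-1-i)$ and $(1,\omega,\omega^2)$.

If $|t_3|>1$ then $1+t_2$ has valuation at least $1/2$, so $t_2\in\{1,\pm i\}$. Then $(1+t_2,t_3,t_4)$ is a three-term relation, which gives rows 1--7.

Suppose $|t_3|=1$. Four unit vectors with sum zero cancel in pairs, so $|t_4|^2\in\{2,4,8\}$. Rescale the first three terms to have product $1$, and let $t$ be their sum. They are the roots of $X^3-tX^2+\bar tX-1$, whose discriminant is therefore real and nonpositive. Thus every conjugate of $t$ satisfies
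\[
8\operatorname{Re}(t^3)\ge|t|^4+18|t|^2-27.
\]
Put $\gamma=t^3/|t|^3$, which is a root of unity. If $|t|=2$, the inequality forces $\gamma=1$.

Otherwise all conjugates of $t^3$ have argument in $(-55^\circ,55^\circ)$. In particular $-t^3$ is not one of them, so $\sqrt2\in\mathbb Q(\gamma)$ and $8$ divides the order of $\gamma$. The conjugates of $\gamma^2$ are then closed under negation and have arguments in $(-110^\circ,110^\circ)$, so $\gamma^2=\pm i$. The inequality now gives $t^3=2\pm2i$. Since $t^3$ determines the relation, we obtain rows 8 and 9.
\end{proof}

We record some consequences in case (R). The shifts generate $\Z/M$, so the arguments of $\xi(b),\xi(c),\xi(d)$ determine the order of $\zeta$; it is listed in the table. For the same reason, $n/M\in\Z$ in rows 1, 5 and 8, and $n/M\in\frac12+\Z$ in the other rows.

In these other rows $\xi_\zeta$ and $\xi_{-\zeta}$ cannot both vanish on $e$, as their difference would give a vanishing subsum. Hence at most $1,2,2,4$ roots $\zeta$ of order $2,6,8,24$, respectively, give minimal relations. In rows 1--4, 8 and 9 the largest size is attained only once, so the zeros of $e$ are exactly the Galois conjugates of $\xi$. An element $g\ne1$ of size one is nontrivial under at least half of the $\xi_\zeta$. Therefore
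\begin{equation}\label{nonzero}
e(g-1)\text{ acts nontrivially on }T\text{ if }M>2,
\end{equation}
where in rows 5--7 we assume that $|c|=1$ and that $g$ is a power of $c$.

\section{Binomials homogeneous over a large subfield}\label{sec:sub}

Here we treat case (S).

\begin{prop}\label{sub}
There is an absolute $\epsilon>0$ such that every APN binomial satisfying \emph{(S)} is linearly equivalent to a Gold monomial or to a binomial \eqref{bcl}.
\end{prop}

Write $Q=2^k$, $\alpha=Q^i$, $\beta=Q^j$, $t=j-i$ and $\kappa=\Nm_{K/\F_Q}(u)$. Let $\sigma$ act on $\F_Q$ as $2^s$, so that $\gcd(s,k)=1$ by Lemma~\ref{apn}(2). Fix a small absolute constant $\eta>0$. We may replace $(\sigma,\alpha,\beta)$ by $(\sigma^{-1},\beta,\alpha)$, so we may assume that
\[
\text{(I)}\quad1\le s\le(\tfrac12-\eta)k\qquad\text{or}\qquad\text{(II)}\quad\tfrac12k<s\le(\tfrac12+\eta)k.
\]
In the next two lemmas we assume that $m\ge3$, and that $m\ge4$ if $\kappa=1$.

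For $z\in K$ let $z_l=z^{Q^l}$ and $w_l=z_l^\sigma$, with $l\in\Z/m$. Thus $w_l=z_{l+s'}^{2^s}$ for some $s'$. Define lines in the $(v,y)$-plane by
\[
A_l=z_l+vw_l+y,\qquad B_l=z_{l+i}+vw_{l+j}+y,
\]
and consider the projective curve $\prod A_l=\kappa\prod B_l$ of degree $m$. If $\kappa\ne1$, call it $C$. If $\kappa=1$, it contains the line $v=0$ and the line at infinity, and we let $C$ be the residual curve of degree $m-2$.

The \emph{base point} $A_l\cap B_{l'}$ lies on one of these two lines when $l-l'\in\{i,j\}$. We call the other base points \emph{inner}.

\begin{lemma}\label{curve}
There exists $z\in K$ with the following properties. No three of the $2m$ lines are concurrent, and $C$ is absolutely irreducible. Moreover $C$ meets the line at infinity transversally at a point with asymptote $y=\mu v+\nu$, where $\mu\ne\nu^{2^s}$ in case \emph{(I)}.
\end{lemma}

\begin{proof}
First let the $z_l$ be indeterminates, with $w_l=z_{l+s'}^{2^s}$. The monomials $z_pw_{p'}$ are distinct. So three of the lines $z_p+vw_{p'}+y$ are concurrent only if all three share $p$ or all three share $p'$. In particular the base points are smooth on the curve, and a component of degree $\delta$ contains exactly $\delta$ base points on each $A_l$ and each $B_l$.

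We claim that inner points on a common line lie on the same component. By symmetry, consider the inner points cut on $B_{l'}$ by $A_l$ and $A_{l''}$. These three lines involve three different $z$'s and three different $w$'s. The determinant $\Delta$ expressing their concurrence has exactly three nonzero partial derivatives, namely the pairwise sums of these $w$'s. So $\Delta$ is squarefree, and any factor $z_p+z_{p'}$ involves two of the three $z$'s. If $\Delta$ were a product of such factors, it would be a Vandermonde determinant, and all three lines would have the form $z_p+vz_p^2+y$. This contradicts $t\not\equiv0$.

Let $\pi$ be an irreducible factor of $\Delta$ not of that form. At a general point of $\pi=0$ the three lines meet off $v=0$. A fourth line through their common point would involve a fourth $z$. Its determinant with $A_l$ and $A_{l''}$ would be divisible by $\pi$ and have nonzero derivative in that variable on $\pi=0$. This is impossible, as its gradient there is proportional to that of $\Delta$. So the common point is a smooth point of the total space of the family of curves. Both inner points specialize to it, which proves the claim.

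Thus a component through an inner point has degree at least $m-2$. This proves irreducibility when $\kappa=1$. If $\kappa\ne1$, a component of degree $\delta$ has $m\delta$ base points, of which at most $2\delta$ are not inner. This settles $m\ge5$.

For $m=4$, a reducible $C$ would consist of two conics, each with four inner points and four others. By the claim, the inner points of one conic fill a $2\times2$ block of pairs $(l,l')$. This forces $t\equiv2$. Its other four points then fill the complementary block and are also inner, a contradiction.

For $m=3$, the member of the pencil with $\kappa=1$ consists of three lines. A line in $C$ would pass through one base point on each of them. It would therefore have the form $z_p+vw_{p'}+y$ and contain an inner point, contrary to the first paragraph.

Next we find the asymptote. If $\kappa\ne1$, take $\mu=w_0$ and $\nu=(z_0+\kappa z_{-t})/(1+\kappa)$. If $\kappa=1$, the slopes at infinity are the roots of
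\[
G=\sum_l z_lG_l,\qquad G_l(X)=(w_l+w_{l+t})\prod_{p\ne l,\,l+t}(X+w_p).
\]
The derivatives $\partial G/\partial z_l=G_l$ have simple roots and no common root. So $G$ is squarefree over $\Omega(z_0,\dots,z_{m-1})$ and is not a polynomial in $X^2$. Hence it has a simple root $\mu$, and $\nu$ lies in the separable extension generated by $\mu$. If $\mu=\nu^{2^s}$, then differentiating $G(\mu)=0$ gives $G_l(\mu)=0$ for all $l$, which is false.

Finally we specialize. All the properties except the last are constructible conditions of bounded degree on $(z_l,w_l)$, so they hold off a hypersurface of degree $O(2^s)$ in the $z_l$. In case (I) the last one holds off a hypersurface of degree $O(2^{2s})$; for $\kappa=1$ one sees this by clearing denominators in $\mu+\nu^{2^s}$ and reducing mod $G$. These degrees are $o(Q)$, so some $z\in K$ avoids the hypersurfaces.
\end{proof}

\begin{lemma}\label{count}
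If $\epsilon<\eta$ then there is a solution, unless $\kappa=1$, $m=4$, $\{i,j\}=\{1,3\}$ and $\Nm_2(u)\notin\Nm_2(H)$. Here $\Nm_2$ is the norm to\/ $\F_{Q^2}$.
\end{lemma}

\begin{proof}
Take $z$ as in Lemma~\ref{curve}. For $x\in\F_Q^*$ and $x'\in\F_Q$, the value of $A/B$ at $xz+x'$ is the value of $R:=A_0/B_0$ at
\[
v=x^{\sigma-1},\qquad y=(x'+x'^\sigma)/x.
\]
Each $v\in\F_Q^*$ determines $x$, and $(v,y)$ occurs exactly when $\psi(xy)=1$, where $\psi$ is the canonical additive character of $\F_Q$. On $C(\F_Q)$ the quotient $R/u$ lies in the group $U$ of elements of norm one. So it suffices to show that
\begin{equation}\label{total}
\sum_\chi\ \sum_{(v,y)\in C(\F_Q)}\chi(R/u)\bigl(1+\psi(xy)\bigr)>0.
\end{equation}
Here we omit the points with $vA_0=0$, and $\chi$ runs over the $O(Q^\epsilon)$ characters of $U/H$, each extended to $K^*$.

We first show that the sums involving $\psi$ are $O(Q^{1-\eta})$. In case (I) they are sums on the cover $x^{2^s-1}=v$ of $C$, which is totally ramified at the given point at infinity. There $xy=\mu x^{2^s}+\nu x+O(1)$, and the Artin--Schreier sheaf is ramified because $\mu\ne\nu^{2^s}$. The genus and conductor are $O(2^s)$, so Weil's bound gives $O(2^sQ^{1/2})$.

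In case (II), take $M=2m$ and let $\sigma$ act on $\bA_{\F_Q}$ as $[s,1]$. The sum is over the rational points of the surface defined by $(v_l,y_l)\in C$ for $l=0,1$, where
\[
v_0=x_1^{2^s}/x_0,\qquad v_1=x_0^{2^{s-k}}/x_1.
\]
Put $\delta=2s-k\ge1$. This surface is the cover $x_0^{2^\delta-1}=v_0v_1^{2^s}$ of $C\times C$, which is totally ramified where $(v_0,y_0)$ is the given point at infinity. Along that divisor, $x_0y_0+x_1y_1$ is Artin--Schreier equivalent to
\[
x_0\Bigl(\nu+\bigl((\mu^{2^{-s}}+y_1)/v_1\bigr)^{2^{k-s}}\Bigr)+O(1).
\]
The coefficient of $x_0$ is nonzero since $C$ is not a line. So $H^4_c$ vanishes. The Betti numbers are $O(2^{C_0\delta})$ with $C_0$ absolute, and Lemma~\ref{trace} gives the bound $O(Q^{3/4+2C_0\eta})$. This suffices for small $\eta$.

The sum without $\psi$ is $Q+O(Q^{1/2})$ if $\chi$ is trivial on $U$. Otherwise $\chi^Q\ne\chi$. The sum is then governed by the Kummer sheaf $\bigotimes_l\cL_{\chi^{Q^{-l}}}(A_l/B_l)$, whose monodromy at $A_l\cap B_{l'}$ is $\chi^{Q^{-l}-Q^{-l'}}$. The differences $l-l'$ of the base points on $C$ generate $\Z/m$, except when $\kappa=1$, $m=4$ and $\{i,j\}=\{1,3\}$. So the sum is $O(Q^{1/2})$, except in that case with $\chi^{Q^2}=\chi$.

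In the exceptional case, index the conjugates by powers of $\alpha$, so that $i=1$. On $C$ we have
\[
\Nm_2(R)=\frac{A_0A_2}{B_0B_2}=\frac{B_1B_3}{A_1A_3}
=\frac{A_0A_2+B_1B_3}{B_0B_2+A_1A_3}=(z_0+z_2)^{(1+\sigma)(1-\alpha)}.
\]
This equals $(z_0+z_2)^{-e}$, which lies in $\Nm_2(H)$. If also $\Nm_2(u)\in\Nm_2(H)$, then $\chi(R/u)=1$ for each exceptional $\chi$. Thus \eqref{total} holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sub}]
G\"olo\u{g}lu \cite[Thm.~1.1]{G} proved that, for $Q>8$, an APN linear combination of $X^{1+\sigma}$, $X^{Q+\sigma}$, $X^{1+Q\sigma}$ and $X^{Q+Q\sigma}$ over $\F_{Q^2}$ is linearly equivalent to a Gold monomial. This settles $m=2$. If $\kappa=1$ and one of $\alpha,\beta$ is trivial, then Hilbert's Theorem 90 gives a nonzero root of $f$. Then $f$ vanishes on an $\F_Q$-line and is not APN. By Lemma~\ref{count}, we are left with $\kappa=1$, $m\in\{3,4\}$ and $\beta=\alpha^{-1}$.

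Now write $\sigma=2^s$ on $K$, and $u=u_0^{Q-1}$. Since $e=(\alpha-1)(1-\sigma/\alpha)$, the coset $uH$ corresponds to the class of $u_0$ in $K^*/\F_Q^*(K^*)^{\sigma/\alpha-1}$. Put $g=\gcd(s-ik,n)$. Then $g$ is prime to $k$ and divides $m$, so this group is cyclic of order $2^g-1$. The class is nontrivial, since otherwise any $z\in\F_Q\setminus\F_2$ gives a solution with $\lambda=1$. For $m=3$ it follows that $g=3$ and that the class is a generator.

Let $m=4$. Then $g$ is even, so $k$ and $s$ are odd, and $\Nm_2(H)$ consists of the cubes of the $(Q+1)$-th roots of unity. By Lemma~\ref{count} the class is not a cube. If it were a fifth power, we could take $u_0\in\F_{Q^2}$, because $\gcd(Q^2+1,15)=5$. Then $f$ would map $\F_{Q^2}$ into the $\F_Q$-line $\{y+uy^Q:y\in\F_{Q^2}\}$, and would not be APN. So $g=4$ and the class is a generator.

In both cases we may take $u_0$ to generate $K^*$. The conditions $g=m$ and $\gcd(s,k)=1$ give the conditions in \eqref{bcl}.
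\end{proof}

\section{Two smallest terms in the same monomial}\label{sec:same}

In case (R) the least size is attained at least twice. We first suppose that it is attained twice in one monomial.

\begin{prop}\label{same}
If \emph{(R)} holds and $|b|=1$, then $f$ is not APN.
\end{prop}

By Lemma~\ref{apn}(2) we may assume $|c|<|d|$, so the relation is in one of rows 1--4, 8, 9. Write $\sigma=b$, let $F$ be its fixed field, and put $h=[K:F]$ and $\Tr=\Tr_{K/F}$. Let $\F_Q$ be the fixed field of all elements of size one, and put $m=[K:\F_Q]$.

Here $M>2$, since otherwise $\sigma=1$. Lemma~\ref{gcd} gives $D=O(q^{1/4})$ in rows 3 and 4. In rows 8 and 9 it gives $D=O(Q^2)$, and there $6\mid m$ and $3\mid h$.

We compare $A(z)=\lambda B(z)$ with the truncated equation
\begin{equation}\label{leg}
A(z)=\lambda z^c\ne0,\qquad(z,\lambda)\in K\times uH.
\end{equation}

\begin{lemma}\label{legcount}
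Equation \eqref{leg} holds for $(1+o(1))q/D$ pairs, except possibly in row $8$ with $(m,h)=(6,3)$.
\end{lemma}

\begin{proof}
Put $S(\chi)=\sum_{z\notin F}\chi(A(z)/z^c)$. We must show that the sum of $|S(\chi)|$ over the nontrivial characters of $K^*/H$ is $o(q)$.

We have $S(\chi)=0$ unless $\chi^{1-c}$ is trivial on $F^*$. In that case $\chi^{1-c}=\eta^{\sigma-1}$ for some character $\eta$, and
\[
S(\chi)=(|F|-1)\sum_{\Nm_{K/F}(t)=1}\chi(1+t)\eta(t).
\]
This is a sum of $|F|-1$ Jacobi sums, so it is $o(q)$ if $h\ge3$. If $h=2$ then $|S(\chi)|\le|F|\,\bigl|\sum_{\Tr z=1}\chi^c(z)\bigr|\le|F|^{3/2}$. Thus any bounded set of characters is negligible.

In rows 1 and 2 we have $\xi(\sigma)=1$. By Lemma~\ref{gcd}, only $O(1)$ characters are killed by both $e$ and $(1-c)(1+\sigma+\dots+\sigma^{h-1})$, so we are done.

In the other rows, Weil restriction to $F$ turns the inner sum into a hypergeometric sum of type $(h,h)$. Its two lists of characters are the $\sigma$-conjugates of $\eta$ and those of $\chi\eta$. Unless the lists coincide, its cohomology is concentrated in degree $h-1$ and has dimension at most $h$ \cite[\S8.4]{K1}. Then $|S(\chi)|\le h(q|F|)^{1/2}$, which is $o(q/D)$ outside the excluded case.

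If the lists coincide, then $\chi$ is killed by $\sigma-c-\sigma^j(1-c)$ for some $j$. But $\xi(\sigma-c)/\xi(1-c)$ is not a power of $\xi(\sigma)$. Indeed, by Table~\ref{tab} this ratio has absolute value $1$ in only two cases: in row 4, where it is $(4\pm3i)/5$, and in row 8 with $\xi(\sigma)^3=1$, where it has order $6$. So there are only $O(1)$ such characters, by Lemma~\ref{gcd}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{same}]
By Lemma~\ref{gcd}, the index $N$ of $(\F_Q^*)^{e(d-c)}$ in $\F_Q^*$ is bounded. Consider the family
\begin{equation}\label{fam}
A(z)=\lambda(z^c+s^Nz^d),\qquad s\in\bA_{\F_Q}.
\end{equation}
A rational point with $\lambda\in uH$ and $sA(z)\ne0$ gives a solution: write $s^N=t^{d-c}$ with $t\in(\F_Q^*)^e$, and take $(tz,t^{1-c}\lambda)$. We parametrize $\lambda$ by a map of bounded degree which sends rational points into $uH$. By Lemma~\ref{points}(2), it then suffices to find a point of \eqref{leg} at which the family is smooth over the $s$-space.

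\emph{Rows 1--4.} Here $|c|>1$. Put $\lambda=ux^e$ and let $E$ be the right side of \eqref{fam}. Choose $\theta\in K$ with $\Tr\theta=1$. Taking traces shows that \eqref{fam} is equivalent to
\[
A(z)+E+\theta\bigl(\Tr E+(\Tr E)^{1/c}\bigr)=0.
\]
The linearization in $z$ is $\dot z\mapsto A(\dot z)+\theta\Tr(\lambda^{1/c}\dot z)$. It is bijective at rational points with $\Tr\lambda\ne0$.

By \eqref{nonzero}, the $h$ monomials in a coordinate of $\Tr(ux^e)$ are distinct. So this trace vanishes for only $o(q)$ elements $x\in K^*$. Each $x$ gives $O(1)$ values of $z$ in \eqref{leg}, while Lemma~\ref{legcount} provides $(1+o(1))q$ pairs $(x,z)$. Hence the required point exists.

\emph{Rows 8 and 9.} Let $\gamma$ generate the group of elements of size one. Then $\xi(\gamma)$ has order $6$ or $12$, and $\xi(d)$ divides $\xi(1+\gamma+\gamma^2)$ in $\Z[\xi(\gamma)]$. So $\xi$ and its conjugates vanish on some element
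\[
e'=1+\gamma+\gamma^2-d\,P(\gamma),\qquad P\in\Z[X].
\]
Thus $e'$ kills the identity component of $\ker e$, and $(K^*)^{N'e'}\subseteq H$ for a bounded odd integer $N'$.

Given a point $(z,\lambda_0)$ of \eqref{leg}, put $\lambda=\lambda_0y^{N'e'}$. After division by $A(z)$, the linearization at $y=1$, $s=0$ is
\[
(\dot z,\dot y)\mapsto A(\dot z)/A(z)+(\dot z/z)^c+\dot y+\dot y^\gamma+\dot y^{\gamma^2}.
\]
Suppose that $\theta\in K^*$ is orthogonal to its image under the trace form. Then $\theta$ lies in the space $\Theta$ of elements of $\F_{Q^3}$ with trace zero over $\F_Q$, and
\[
\theta/A(z)+\bigl(\theta/A(z)\bigr)^{1/\sigma}+\theta^{1/c}/z=0.
\]
By Table~\ref{tab}, the automorphisms $1,\sigma,c$ are distinct on $\F_{Q^3}$, so $\theta^{1/c}=\theta+\theta^{1/\sigma}$. The last equation then says that $\theta/A(1/z)$ is fixed by $\sigma$. So the family is smooth over the $s$-space at the given point unless
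\begin{equation}\label{bad}
A(1/z)\in F^*\Theta.
\end{equation}
This holds for at most $(Q+1)|F|^2$ values of $z$. That number is $o(q/Q^2)$ unless $(m,h)=(6,3)$, so Lemma~\ref{legcount} finishes the other cases.

Let $(m,h)=(6,3)$. Then $c=\sigma^2$ and $d=2Q^3\sigma^2$. Reducing $e$ mod $Q^3\pm1$ gives $D=Q^2-Q+1$, so $H=F^*\F_{Q^3}^*$. If $u\in H$, every $z\in\F_{Q^3}\setminus\F_Q$ gives a solution.

Otherwise $A$ maps $u\F_{Q^3}$ onto a three-dimensional subspace of $\ker\Tr=F\otimes_{\F_Q}\Theta$. The set $F^*\Theta$ of tensors of rank at most one is an irreducible quadric. So we can choose $\lambda\in u\F_{Q^3}^*$ with $A(\lambda)\notin F^*\Theta$ and $\Tr\lambda\ne0$. After scaling by $F^*$ we have $\Nm_{K/F}\lambda=\Tr\lambda$, which means that $\Tr(1/(\lambda+1))=1$. Define $z$ by $z^c=1/(\lambda+1)$. Then $A(z)=1+z^c=\lambda z^c$, and \eqref{bad} fails because $A(1/z)=A(\lambda)^\sigma$.
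\end{proof}

\section{Two smallest terms in different monomials}\label{sec:diff}

The remaining part of case (R) is covered by the next result.

\begin{prop}\label{diff}
If \emph{(R)} holds and $1=|c|<|b|\le|d|$, then $f$ is not APN.
\end{prop}

The relation is in one of rows 1--7. Write $\alpha=c$, let $F$ be its fixed field, and let $h$, $\Tr$ and $\Nm$ be the degree, trace and norm of $K/F$. The coordinates of $\bA_F$ are indexed by $I=\Z/(M/h)$. The coordinates of $\bA$ lying over $j\in I$ form \emph{block $j$}. In this section subscripts denote coordinates.

For $x\in T$ put
\[
\lambda=ux^e,\qquad t=1+\Nm(\lambda)=1+\Nm(u)\Nm(x)^{d-b}.
\]
Let $\mathsf S$ be the operator $z\mapsto\lambda z^\alpha$, and put $\ell=1+\mathsf S$ and $\ell'=1+\mathsf S+\dots+\mathsf S^{h-1}$. Then $\ell\ell'=\ell'\ell=t$. If $t_j=0$, the kernel of $\ell$ on block $j$ is spanned by a vector $Z$ with no zero coordinate, and $\ell'(Zy)=Z\Tr(y)$ on that block.

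Let $V$ be the variety of pairs $(x,z)$ with $t$ invertible and $\ell(z)=z^b+\lambda z^d$. By Lemma~\ref{points}(2), a $\varphi$-stable component of $V$ on which $A(z)\not\equiv0$ yields a solution.

\subsection{Components attached to weights}

The substitution $(x,Z)\mapsto(xg^{1-\alpha},Zg^e)$, with $g\in T$, preserves $t$ and the equation $\ell(Z)=0$ on each block. By \eqref{nonzero}, if $M>2$ then this substitution turns each of
\begin{equation}\label{coeff}
\Tr(Z^{b-1})_j\quad\text{and}\quad\Tr(Z^{d-\alpha})_j
\end{equation}
into a combination of $h$ distinct monomials in $g$. So each is nonzero for general $g$, provided that $Z$ has no zero coordinate on the blocks involved.

For $w\in\mathbb R^I$ and $g\in\cG$, put $(w^g)_j=|g|w_{j+g'}$. If the numbers $w_j2^{-\{jn/M\}}$ are rational, we use them as exponents of a variable $\varpi$ to define $\varpi^w\in\bA_F$. By \eqref{expo} we have $(\varpi^w)^g=\varpi^{w^g}$. Put
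\[
\nu=\nu(w):=\min(w^b,w^d)-w,\qquad J=J(w):=\{j:\nu_j>0\}.
\]
We call such a $w$ a \emph{weight} if $w>0$, $\nu\ge0$, and the coordinates of $\Nm(x)^{d-b}$ indexed by $J$ are independent characters of $T$. The set $J$ is nonempty, since it contains any $j$ with $w_j$ minimal. We rescale weights so that all exponents are integers.

For a weight $w$, consider the variety $\mathcal V_w$ of $(x,\varpi,\tau,Z)\in T\times\Omega\times T_F\times\bA$ satisfying
\begin{equation}\label{degen}
t=\varpi^\nu\tau,\qquad\tau Z=\ell'\bigl(\varpi^{w^b-w-\nu}Z^b+\lambda\varpi^{w^d-w-\nu}Z^d\bigr).
\end{equation}
Setting $z=\varpi^wZ$ identifies its open part $\varpi\ne0$ with $V\times\Omega^*$.

Let $\Delta$ be a component of the set of $x$ for which $t_j=0$ exactly when $j\in J$. Let $S(w,\Delta)\subseteq\mathcal V_w$ be the set where $\varpi=0$, $x\in\Delta$, and $Z$ is nonzero on every block in $J$.

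\begin{lemma}\label{branch}
\leavevmode
\begin{enumerate}
\item If $S(w,\Delta)$ is nonempty, it lies on a unique component of $\mathcal V_w$. This determines a component $V(w,\Delta)$ of $V$, on which $A(z)\not\equiv0$.
\item Suppose that $M>2$ and that, for each $j\in J$, the minimum defining $\nu_j$ is attained only at coordinates of $w$ with index in $J$. Then $S(w,\Delta)$ is nonempty.
\item Let $w$, $w'$ and $w+w'$ be weights with $\nu(w+w')=\nu(w)+\nu(w')$. Suppose that $S(w+w',\Delta')$ is nonempty, and that $\Delta'$ lies in the closure of $\Delta$. Then $S(w,\Delta)$ is nonempty and $V(w,\Delta)=V(w+w',\Delta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $x\mapsto(1+t_j)_{j\in J}$ is a translate of a surjection of tori, so it is smooth up to a universal homeomorphism. Hence the first equation in \eqref{degen} defines a variety which is smooth over the $\varpi$-line in the same sense. By Lemma~\ref{jac}, $\mathcal V_w$ is \'etale over this variety. So the components of $\mathcal V_w$ are disjoint, and each of them meets $\varpi\ne0$.

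Set $\varpi=0$. On a block $j\notin J$, equation \eqref{degen} expresses $Z$ in terms of blocks where $w$ is smaller. On a block $j\in J$, it says that $\ell(Z)=0$ and it determines $\tau_j$. Thus $S(w,\Delta)$ is open in a torus bundle over $\Delta$, and is irreducible if nonempty. If $A(z)\equiv0$ on the component, then $Z=\varpi^{w^b-w}Z^b$, which fails on the blocks in $J$ when $\varpi=0$. This proves (1).

In (2), each $\tau_j$ with $j\in J$ is one of the expressions \eqref{coeff} or their sum. The two expressions transform by different characters when $Z$ is scaled by $T_F$. So all $\tau_j$ are nonzero at a general point of the bundle.

For (3), form \eqref{degen} with two parameters, replacing $\varpi^w$ by $\varpi^w\varpi'^{w'}$. As before, the components of this variety are disjoint, and up to homeomorphism it is smooth over the $(\varpi,\varpi')$-plane. Its part $\varpi'\ne0$ is $\mathcal V_w\times\Omega^*$, and its part $\varpi=\varpi'$ is $\mathcal V_{w+w'}$. A point of $S(w+w',\Delta')$ lies in the closure of $\{\varpi=0,\ \varpi'\ne0\}$, and hence in the closure of $S(w,\Delta)\times\Omega^*$. The conclusion follows.
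\end{proof}

The construction commutes with $\varphi$, and is unaffected by rescaling $w$.

\subsection{Rows 1--4}

Here $|b|<|d|$, so all coordinates of $\Nm(x)^{d-b}$ are independent. The conditions $w>0$ and $\nu(w)>0$ define a nonempty open convex cone $\mathcal C$, stable under $\varphi$, on which $\nu$ is piecewise linear. Let $\Delta$ be a component of $\{t=0\}$. If $M>2$, Lemma~\ref{branch} shows that $V(\Delta):=V(w,\Delta)$ is defined and is independent of the weight $w\in\mathcal C$. We show that it is also independent of $\Delta$, and hence $\varphi$-stable.

Suppose $|I|>1$. The shifts of $b$ and $d$ generate $I$, so nonzero points of $\overline{\mathcal C}$ have positive coordinates. A general point on a facet of $\overline{\mathcal C}$ has $J=I\setminus\{j\}$, and by symmetry every $j$ occurs. By Lemma~\ref{branch}(3), $V(\Delta)$ is therefore the same for all $\Delta$ lying in one component of $\{t_l=0\text{ for }l\ne j\}$.

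The components of $\{t=0\}$ form a torsor under the odd part of the cokernel of $x\mapsto\Nm(x)^{d-b}$ on cocharacters. Those just identified form an orbit of the $j$-th basis vector. The basis vectors generate the cokernel, so all the $V(\Delta)$ coincide.

If $|I|=1$ then we are in row 1, and $\{t=0\}=\{\Nm(u)\Nm(x)^2=1\}$ is irreducible. Only $M=2$ needs comment. There $f=X^3+uX^{|F|+4}$ and $H=F^*$. If $u\in F$, every $z\in F\setminus\F_4$ gives a solution. Otherwise $\lambda\ne1$ on $\Delta$, so $\tau=\Tr Z\ne0$ and $S(w,\Delta)$ is nonempty. This proves Proposition~\ref{diff} in rows 1--4.

\subsection{Rows 5--7}

Now $\beta:=d/b$ has size one. Let $\F_Q$ be the common fixed field of $\alpha$ and $\beta$, and put $\kappa=\Nm_{K/\F_Q}(u)$. We call the cosets of $\langle\beta'\rangle$ in $I$ \emph{layers}. Each has $[F:\F_Q]$ elements, and $b$ permutes the layers cyclically. The map $x\mapsto1+t$ has irreducible fibres, and its image consists of the elements of $T_F$ with norm $\kappa$.

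Put $L=3,4,6$ in rows 5, 6, 7, respectively. Table~\ref{tab} shows that $L$ divides $|I|$ and that $b'\equiv-d'\equiv\pm1\pmod L$. Let $P=|b|$, let $\|j\|$ be the distance from $j$ to $L\Z$, and define
\[
w_j=P^{\|j\|},\qquad w'_j=P^{1+\|j-1\|}.
\]
Then $J(w)$ and $J(w')$ are the classes $0$ and $1$ mod $L$, and $\varphi$ carries $w$ to a multiple of $w'$.

For even $L$, the function $\nu$ is additive on the pair $(w,w')$. For $L=3$ it is additive on $(w,w'')$ and on $(w',w'')$, where $w''$ takes the values $1,1,2$ on the classes $0,1,2$. For the sum of each of these pairs, $J$ is the union of the classes $0$ and $1$, and the hypothesis of Lemma~\ref{branch}(2) holds.

This set $J$ omits one third, one half or two thirds of each layer, according as $L=3$, $4$ or $6$. So all these vectors are weights. The corresponding sets of $x$ are nonempty and irreducible, unless $\kappa=1$ and only one index per layer is omitted. Outside that case Lemma~\ref{branch}(3) shows that $w$ and $w'$ give the same component, which is therefore $\varphi$-stable.

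\subsection{The remaining cases}

We are left with $\kappa=1$, and with $[F:\F_Q]=3$ in row 5 or $[F:\F_Q]=2$ in row 6.

\begin{lemma}\label{lift}
Suppose that $Z\in K^*$ satisfies $Z^{1-\alpha}\in uH$, and that $\tau(Z):=\Tr(Z^{b-1}+Z^{d-\alpha})$ is nonzero with trace zero over\/ $\F_Q$. Then $f$ is not APN.
\end{lemma}

\begin{proof}
For $v\in\bA_{\F_Q}$ and $\tau\in T_F$, write $\Nm_{F/\F_Q}(1+v\tau)=1+vG(v,\tau)$, so that $G(0,\tau)=\Tr_{F/\F_Q}\tau$. Consider the system
\[
G(v,\tau)=0,\qquad t=v\tau,\qquad\tau Z=\ell'(Z^b+\lambda Z^d).
\]
The first equation is smooth over the $v$-space near $v=0$. The second is a base change of a translate of a surjection onto the norm-one torus. The third is \'etale.

The hypothesis gives a rational point with $v=0$. By Lemma~\ref{points}(2) there is one with $v\ne0$ and $Z+vZ^b\ne0$. By Lemma~\ref{apn}(2) we may assume that $b-1$ permutes $\F_Q^*$. Writing $v=y^{b-1}$ with $y\in\F_Q^*$, we obtain the solution $(yZ,\lambda)$.
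\end{proof}

Since $\kappa=1$, two applications of Hilbert's Theorem 90 give $Z_0\in K^*$ with $Z_0^{1-\alpha}\in uH$. By \eqref{coeff} and Lemma~\ref{points}(1), we may assume that $C_1=\Tr(Z_0^{b-1})$ and $C_2=\Tr(Z_0^{d-\alpha})$ are nonzero. For $y\in F^*$ we have
\begin{equation}\label{tau}
\tau(Z_0y)=(C_1y^b+C_2y^d)/y.
\end{equation}

\emph{Row 5 with one layer.} The vanishing of the trace of \eqref{tau} defines a plane quartic $\sum_{j\ne l}c_{jl}y_j^3y_l=0$ with all $c_{jl}\ne0$. The coordinate points are smooth on it and are fixed by $\varphi^3$. So the component through one of them is either $\varphi$-stable or one of three conjugate lines. In the latter case the fourth line is $\varphi$-stable. The quartic contains no coordinate line, and \eqref{tau} vanishes at only finitely many points of the plane. So Lemma~\ref{points}(2) gives $y$ such that $Z_0y$ is as in Lemma~\ref{lift}.

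In the other two cases we use the following construction. Let $[y]$ denote the class of $y\in\bA_F$ in the product of the projective spaces of the layers. Let $X$ be a normal variety, and let $\Phi$ be a family over $X$ of linear maps on the layers, each defined up to a scalar. Let $Y$ be the set of pairs of a point of $X$ and a class $[y]$ such that $\Phi(y^b)$ is nonzero on every layer and $[y]=[\Phi(y^b)]$. Then $Y$ is \'etale over $X$, by the proof of Lemma~\ref{jac}, so its components are disjoint.

Where $\Phi$ has rank at most one on some layer, the fibre of $Y$ has at most one point, since $[y]$ is then determined layer by layer. So the part of $Y$ over an irreducible set of such points is empty or irreducible. If a nonempty union of such parts is connected and $\varphi$-stable, then it lies on a $\varphi$-stable component of $Y$.

\emph{Row 5 with several layers.} There are at least five layers, since $\beta'$ is prime to $6$. Let $X$ be the space of $\tau\in\bA_F$ with trace zero over $\F_Q$, and put
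\[
\Phi(y^b)=\tau^{\beta+\beta^2}(C_1y^b+C_2y^d).
\]
On the hyperplane $\tau_j=0$, the map $\Phi$ has rank at most one on the layer of $j$. Each step $j\to j+b'$ or $j\to j+d'$ extends to a closed walk with such steps which meets every layer once; this only prescribes the number of $d'$-steps mod $3$. If $\tau$ vanishes exactly on such a walk, then the coordinate points along the walk give a point of $Y$.

So the parts of $Y$ over the hyperplanes $\tau_j=0$ have a connected union. By Lemma~\ref{points}(2) there are $\tau,y\in F^*$ such that $\tau$ has trace zero and \eqref{tau} lies in $\F_Q^*\tau$. Thus Lemma~\ref{lift} applies.

\emph{Row 6.} Up to conjugation, $\xi_{-\zeta}$ takes $\alpha,b,d$ to $-1,\,1+i,\,-1+i$. Let $T'\subseteq T$ be the two-dimensional subtorus belonging to $\xi_{-\zeta}$ and its conjugate. On $T'$ we have $\alpha=-1$ and $e=-4$, and $b-1=d-\alpha$ is invertible. In particular the rational points $g$ of $T'$ lie in $H$. So we may replace $Z_0$ by $Z_0g^{1/(b-1)}$, which replaces $C_1$ and $C_2$ by
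\[
C_1(g)=\Tr(gZ_0^{b-1}),\qquad C_2(g)=\Tr(gZ_0^{d-\alpha}).
\]
The $j$-th coordinate of each is a linear combination of $g_j$ and $g_j^{-1}$. The two coefficients are conjugates of a trace to the fixed field of $\alpha^2$, so they are nonzero because $C_1C_2\ne0$. Put $\Phi(y^b)=C_1(g)y^b+C_2(g)y^d$.

On $T'$ we have $g_{l+4}=g_l^{-1}$, and the two indices in a layer differ by $2$ mod $4$. Along a cocharacter, the numbers $2^{\{ln/M\}}\ord g_l$ have the form $\operatorname{Re}(\rho(-\zeta)^l)$ with $\rho\in\mathbb C$. Hence $|\ord g_l|=|\ord g_{l+2}|$ if and only if $\ord g_{l+1}\cdot\ord g_{l+3}=0$.

Let $X$ be the complete toric surface whose fan is cut out by the four lines $\ord g_l=0$. The map $\varphi$ preserves this fan. On each chart, divide each layer of $\Phi$ by its dominant monomial. At a torus-fixed point, each layer of $\Phi$ then has one zero row and one row with two nonzero entries, so $Y$ has a point there. At every boundary point of $X$, some layer has a zero row.

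The boundary is a cycle of curves meeting at the torus-fixed points, so the part of $Y$ over it is connected. By Lemma~\ref{points}(2) there are a rational $g\in T'$ and $y\in F^*$ with $\Phi(y^b)/y\in\F_Q^*$. This element has trace zero since $[F:\F_Q]=2$, so Lemma~\ref{lift} applies. This completes the proof of Proposition~\ref{diff}. \qed

\section{Proof of Theorem~\ref{main} and Corollary~\ref{crooked}}\label{sec:proof}

The Gold monomials and the binomials \eqref{bcl} are APN \cite{BCL}. Conversely, let $f$ be APN. By Lemma~\ref{apn}(3) we may assume $b/a\ne(d/c)^{\pm1}$. Apply Proposition~\ref{dich} with the $\epsilon$ of Proposition~\ref{sub}. Then $m$ and $M$ are bounded by absolute constants, so every lower bound imposed on $n$ is absolute.

In case (R) the least size is attained at least twice, by Lemma~\ref{table}. After relabelling, either Proposition~\ref{same} or Proposition~\ref{diff} gives a contradiction. So (S) holds, and Proposition~\ref{sub} proves Theorem~\ref{main}.

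By \cite{BK}, both exponents of a crooked binomial have binary weight at most $2$. If one term is affine, the other is a quadratic APN monomial, and so is equivalent to a Gold monomial. Otherwise Theorem~\ref{main} applies. This proves Corollary~\ref{crooked}. \qed

\begin{thebibliography}{99}

\bibitem{B} J. Bierbrauer, \emph{A family of crooked functions}, Des. Codes Cryptogr. \textbf{50} (2009), 235--241.

\bibitem{BK} J. Bierbrauer and G. M. Kyureghyan, \emph{Crooked binomials}, Des. Codes Cryptogr. \textbf{46} (2008), 269--301.

\bibitem{BCL} L. Budaghyan, C. Carlet and G. Leander, \emph{Two classes of quadratic APN binomials inequivalent to power functions}, IEEE Trans. Inform. Theory \textbf{54} (2008), 4218--4229.

\bibitem{BM} E. Byrne and G. McGuire, \emph{Quadratic binomial APN functions and absolutely irreducible polynomials}, arXiv:0810.4523.

\bibitem{CH} K. Cheng and J. Hu, \emph{On the APN property of $x^{2^t-1}$ over\/ $\F_{2^n}$}, arXiv:2612.01066.

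\bibitem{De} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem{EKP} Y. Edel, G. Kyureghyan and A. Pott, \emph{A new APN function which is not equivalent to a power mapping}, IEEE Trans. Inform. Theory \textbf{52} (2006), 744--747.

\bibitem{Fan} X. Fan, \emph{A complete classification of quadratic exceptional APN polynomials}, arXiv:2612.41108.

\bibitem{G} F. G\"olo\u{g}lu, \emph{Classification of $(q,q)$-biprojective APN functions}, IEEE Trans. Inform. Theory \textbf{69} (2023); arXiv:2206.00958.

\bibitem{H} E. Hrushovski, \emph{The elementary theory of the Frobenius automorphisms}, arXiv:math/0406514.

\bibitem{K1} N. M. Katz, \emph{Exponential Sums and Differential Equations}, Ann. of Math. Stud. 124, Princeton Univ. Press, 1990.

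\bibitem{K2} N. M. Katz, \emph{Affine cohomological transforms, perversity, and monodromy}, J. Amer. Math. Soc. \textbf{6} (1993), 149--222.

\bibitem{K3} N. M. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. \textbf{7} (2001), 29--44.

\bibitem{Ky} G. M. Kyureghyan, \emph{Crooked maps in\/ $\F_{2^n}$}, Finite Fields Appl. \textbf{13} (2007), 713--726.

\bibitem{N} K. Nyberg, \emph{Perfect nonlinear S-boxes}, EUROCRYPT '91, Lecture Notes in Comput. Sci. 547, Springer, 1991, 378--386.

\bibitem{SV} K. V. Shuddhodan and Y. Varshavsky, \emph{The Hrushovski--Lang--Weil estimates}, Algebr. Geom. \textbf{9} (2022); arXiv:2106.10682.

\bibitem{V} Y. Varshavsky, \emph{Lefschetz--Verdier trace formula and a generalization of a theorem of Fujiwara}, Geom. Funct. Anal. \textbf{17} (2007), 271--319.

\end{thebibliography}

\end{document}
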